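\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\Cu}{Cu}

\begin{document}
\title[Comparison and positive combinations of projections]{Comparison and positive combinations of projections in multiplier algebras with arbitrary tracial simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a separable simple non-elementary C*-algebra with stable rank one and strict comparison. We prove that a positive element $T\in\M(\A\otimes\K)\setminus\A\otimes\K$ is a positive combination of projections if and only if $[T]\le N[(T-\delta)_+]$ in the Cuntz semigroup for some $N$ and some $\delta>0$, and we express this condition by traces. The criterion of Kaftal, Ng and Zhang requires real rank zero and finitely many extremal traces. We need neither, and we show that their criterion fails whenever there are infinitely many extremal traces. We also prove a tracial comparison theorem for multipliers, and we show that every selfadjoint multiplier is a linear combination of $32$ projections.
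\end{abstract}
\maketitle

\section{Introduction}

We study three questions on the multiplier algebra $\M(\A\otimes\K)$ of a simple, stably finite C*-algebra $\A$.
\begin{itemize}
\item[(A)] How do the traces of $\A$ govern the comparison of positive multipliers?
\item[(B)] Is a corner of $\M(\A\otimes\K)$ spanned by its projections?
\item[(C)] When does a positive multiplier have the form $\sum_1^n\lambda_jP_j$, with scalars $\lambda_j>0$ and projections $P_j$? Such an element is called a positive combination of projections, or a PCP.
\end{itemize}

For $B(H)$, question (B) was settled by Fillmore \cite{Fi}. Fong and Murphy \cite{FM} settled (C): a positive operator is a PCP unless it is compact of infinite rank. Kaftal, Ng and Zhang showed that all positive multipliers of a $\sigma$-unital purely infinite simple algebra are PCPs \cite{KNZpi}.

In \cite{KNZ0,KNZ1} the same authors considered unital separable simple algebras with real rank zero, stable rank one, strict comparison of projections and finitely many extremal traces. They established strict comparison of projections in $\M(\A\otimes\K)$ and wrote each element of a corner as a linear combination of $676$ projections. Assuming that $\M(\A\otimes\K)$ has real rank zero, they proved \cite[Theorem 6.4]{KNZ1} that a positive multiplier $T$ is a PCP exactly when
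\begin{equation}\label{e:KNZ}
\bar\tau(R_T)<\infty\quad\text{for each trace $\tau$ of $\A$ such that }T\in I_\tau .
\end{equation}
Here $\bar\tau$ is the normal extension of $\tau$, $R_T$ is the range projection of $T$, and $I_\tau$ is the closed ideal generated by the positive multipliers of finite trace. In \cite{KNZ2} they removed the real rank hypothesis on the multiplier algebra, but kept the hypotheses on $\A$. This is the best answer to (C) that we know of.

The paper \cite{KNZ2} also proves strict comparison by traces for positive multipliers when the scale is quasicontinuous. For the stabilization of a unital algebra, this again means finitely many extremal traces. With infinitely many, strict comparison by the traces of $\A$ fails and the corona algebra is not purely infinite \cite{KNZ3}. Moreover, $\A$ is then not spanned by its projections \cite{KNZ0}. Thus the main ingredients of the earlier proofs are lost.

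We treat all separable simple non-elementary algebras with stable rank one and strict comparison. The tracial simplex is arbitrary, and $\A$ may be stably projectionless.

In Section \ref{S:3} we show that every positive multiplier outside $\A\otimes\K$ is approximated in the Cuntz semigroup by projections, up to a factor arbitrarily close to $1$ (Theorem \ref{T:approx}). This gives an answer to (A) in Theorem \ref{T:comp}: strict comparison holds once we require that the difference of the two trace functions be lower semicontinuous. It follows that $\M(\A\otimes\K)$ is pure (Corollary \ref{C:pure}). For earlier cases of that corollary see Farah and Szab\'o \cite{FS} and Perera, Thiel and Vilalta \cite{PTV}. The bibliography of \cite{NW} also lists a work entitled \emph{Purity of the multiplier and corona algebras of a simple pure C*-algebra}, with Thiel among its authors. We have not seen it. It may overlap with Section \ref{S:3}, and we claim no priority for Corollary \ref{C:pure}.

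In Section \ref{S:4} we answer (B) for every corner cut by a projection outside $\A\otimes\K$. Each selfadjoint element is a linear combination of $32$ projections, and so each element is a linear combination of $64$ (Theorem \ref{T:span}).

Our main result is Theorem \ref{T:PCP}. A positive multiplier $T\notin\A\otimes\K$ is a PCP if and only if
\begin{equation}\label{e:main}
[T]\le N[(T-\delta)_+]\quad\text{for some $N\in\mathbb N$ and some }\delta>0 .
\end{equation}
The theorem also gives two tracial forms of this condition. It agrees with \eqref{e:KNZ} if and only if the number of extremal traces is finite (Corollary \ref{C:sharp}). Even in that case we reach algebras not covered by \cite{KNZ1,KNZ2}, such as the Jiang--Su algebra.

Elements of $\A\otimes\K$ are subject to a further obstruction, which comes from $K_0$. We treat them only when $\A$ is unital with real rank zero and its quasitraces are traces (Theorem \ref{T:inB}). Together, the two theorems answer (C) completely for the non-elementary algebras of \cite{KNZ1}, with no restriction on the number of extremal traces. Read in $B(H)$, condition \eqref{e:main} says that $T$ is either noncompact or of finite rank, which is the condition of Fong and Murphy.

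\section{Preliminaries}\label{S:2}

Throughout, $\A$ is a separable simple non-elementary C*-algebra with stable rank one and strict comparison of positive elements. By Lin \cite{Lin}, these are exactly the separable simple pure algebras that are not purely infinite. They include the non-elementary algebras of \cite{KNZ1}; see \cite[Theorem 2.9]{KNZ0} and \cite[Section 2]{KNZ3}. We put
\[
\B=\A\otimes\K,\qquad \M=\M(\B),\qquad \PP=\{\text{projections in }\M\setminus\B\}.
\]
Spectral and range projections are taken in $\B^{**}$. Since $\B$ is stable, we may regard matrices over $\M$ as elements of $\M$, by means of isometries with orthogonal ranges.

If $\A$ is not unital, then $\M(\A)$ is the corner of $\M$ cut by $1\otimes e_{11}\in\PP$. The projections in a PCP decomposition of $T$ lie in every corner containing $T$. Hence our results apply to $\M(\A)$ as well.

Let $f_\eps$ be the continuous function that is $0$ on $[0,\eps/2]$, $1$ on $[\eps,\infty)$ and linear in between. We write $\precsim$ for Cuntz subequivalence and $[a]$ for the Cuntz class of $a$. Two standard facts hold in every C*-algebra; see \cite[Section 2]{Ro} and \cite[Section 2]{KNZ2}.
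\begin{itemize}
\item[(C1)] If $a\le b$ are selfadjoint, then $a_+\precsim b_+$.
\item[(C2)] Let $a\precsim b$, and let $g:[0,\infty)\to[0,1]$ be continuous and zero near $0$. Then $g(a)=x^*x$ with $xx^*\in\her((b-\delta)_+)$ for some $\delta>0$. In particular, a projection $p\precsim b$ is equivalent to a projection $p'$ with $\delta p'\le b$ for some $\delta>0$.
\end{itemize}

Let $\Delta$ be the set of densely finite lower semicontinuous $2$-quasitraces of $\B$, normalized at a fixed nonzero positive element of the Pedersen ideal. It is nonempty, compact, convex and metrizable. Let $L$ be the set of lower semicontinuous affine functions $\Delta\to(0,\infty]$. Inequalities between functions are pointwise, so $f<g$ implies that $f$ is finite.

Fix a strictly positive $h\in\B$. For $T\in\M_+$ and $\tau\in\Delta$ set
\[
(\rk T)(\tau)=d_\tau(ThT),\qquad \widehat T(\tau)=\int_0^\infty\big(\rk (T-t)_+\big)(\tau)\,dt .
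\]
Both functions belong to $L$ if $T\ne0$. For each $\tau$, the first formula defines a functional on $\Cu(\M)$, and the second is the associated quasitrace \cite[Proposition 4.2]{ERS}. Thus $\widehat{X^*X}=\widehat{XX^*}$, and $T\mapsto\widehat T$ is additive on commuting elements. When $\tau$ is a trace, the two values are $\bar\tau(R_T)$ and $\bar\tau(T)$.

We have $\rk(T-\eps)_+\le\widehat{f_\eps(T)}\le\rk T$, and the first two functions increase to the third as $\eps\downarrow0$. For $b\in\B_+$ and continuous $g\ge0$ vanishing near $0$, the function $\widehat{g(b)}$ is finite and continuous. We often use compactness of $\Delta$ as follows: if lower semicontinuous functions increase to a limit strictly above a given continuous function, then one of them is already strictly above it.

The hypotheses on $\A$ enter through the following known results.
\begin{itemize}
\item[(F1)] The map $\rk$ is a bijection onto $L$ from the set of classes in $\Cu(\B)$ that contain no projection (\cite{Th,APRT}; see \cite[Corollary 1.2 and Section 2]{Lin}).
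\item[(F2)] For $a,b\in\B_+$, we have $a\precsim b$ if and only if $a=x^*x$ with $xx^*\in\overline{b\B b}$. We have $[a]=[b]$ if and only if $\overline{a\B}\cong\overline{b\B}$ as Hilbert modules \cite[Theorem 3]{CEI}.
\item[(F3)] If $a\in\B_+$, $T\in\M_+$ and $\rk a<\rk T$, then $a=x^*x$ for some $x\in\B$ with $xx^*\in\overline{T\B T}$. This is strict comparison combined with (F2).
\item[(F4)] Let $\mathcal C$ be a hereditary subalgebra of $\B$, let $a\precsim b$ in $\mathcal C_+$, and let $\eps>0$. Since $\mathcal C$ has stable rank one, there is a unitary $u\in\mathcal C+\mathbb C1$ with $u(a-\eps)_+u^*\in\overline{b\B b}$ \cite[Proposition 2.4]{Ro}.
\end{itemize}

\begin{definition}
For $f,g\in L\cup\{0\}$, write $f\sqsubseteq g$ if $g=f+k$ for some $k\in L\cup\{0\}$.
\end{definition}

This is the relation ``$f$ is complemented under $g$'' of \cite{KNZ3}. If $X$ and $Y\ge0$ are contractions in $\M$, additivity on commuting elements gives
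\begin{equation}\label{e:unit}
YX=X\quad\Longrightarrow\quad\widehat{X^*X}\sqsubseteq\widehat Y .
\end{equation}
The next lemma is the known description of multiplier projections; compare \cite{Pe,KNZ3}.

\begin{lemma}\label{L:proj}
\begin{enumerate}
\item[(i)] Every $f\in L$ equals $\widehat P$ for some $P\in\PP$, which is unique up to equivalence.
\item[(ii)] Let $P\in\PP$ and $\widehat P=\sum g_k$, a finite or countable sum with $g_k\in L$. Then $P=\sum P_k$ strictly, with orthogonal $P_k\in\PP$ and $\widehat{P_k}=g_k$.
\item[(iii)] For $P,Q\in\PP$, we have $P\precsim Q$ if and only if $\widehat P\sqsubseteq\widehat Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Kasparov's stabilization theorem, every countably generated Hilbert $\B$-module is isomorphic to $P\B$ for a projection $P\in\M$, unique up to equivalence. By (F2), its Cuntz class contains a projection of $\B$ exactly when $P\in\B$. So (i) follows from (F1) and (F2).

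For (ii), choose $Q_k\in\PP$ with $\widehat{Q_k}=g_k$. By (i), $P\B\cong\bigoplus Q_k\B$, and we let $P_k$ be the coordinate projections. Part (iii) follows from (i) and (ii).
\end{proof}

For $P\in\PP$ and $t>0$, let $t[P]$ be the class of a projection in $\PP$ of rank $t\widehat P$. By (iii), inequalities between such classes may be multiplied by positive scalars.

A series of positive multipliers converges strictly if it is dominated termwise by a strictly convergent one. We also need this variant of \cite[Proposition 4.4]{KNZ2}.

\begin{lemma}\label{L:series}
Let $a=\sum a_n$ and $c=\sum c_n$ converge strictly, where $a_n\in\B_+$ and the $c_n\in\M_+$ are pairwise orthogonal. Let $\delta>0$, and assume that $\rk a_n<\rk(c_n-\delta)_+$ whenever $a_n\ne0$. Then $a=X^*X$ for some $X\in\M$ with $\chi_{(\delta,\infty)}(c)X=X$. In particular, $a\precsim c$.
\end{lemma}
\begin{proof}
By (F3), $a_n=x_n^*x_n$ with $\chi_{(\delta,\infty)}(c_n)x_n=x_n$. The $x_n$ have orthogonal ranges. For a finite set $I$, the sum $X_I=\sum_Ix_n$ therefore satisfies
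\[
X_I^*X_I=\sum_Ia_n,\qquad X_IX_I^*\le\frac{\|a\|}{\delta}\sum_Ic_n .
\]
Hence $X=\sum x_n$ converges strictly and has the required properties.
\end{proof}

\section{Strict comparison of positive elements in $\M(\A\otimes\K)$}\label{S:3}

We first construct projections under a diagonal series.

\begin{lemma}\label{L:embed}
Let $c=\sum_1^\infty c_n$ converge strictly, with $c_n\in\M_+$ pairwise orthogonal, and let $\delta>0$. Let $\rho_n\in L\cup\{0\}$ be continuous and not all zero, and assume that $\rho_n<\rk(c_n-\delta)_+$ for every $n$. Then there is $P\in\PP$ with $\widehat P=\sum\rho_n$ and $P\le\chi_{(\delta,\infty)}(c)$.
\end{lemma}
\begin{proof}
Choose constants $\eta_n>0$ with $\rho_n+\eta_n\le\rk(c_n-\delta)_+$. By Lemma \ref{L:proj} there is a projection $F=\sum F_n\in\PP$ with $\widehat{F_n}=\rho_n$, where $F_n=0$ if $\rho_n=0$.

Put $h_n=F_nhF_n$. The elements $F_n-f_s(h_n)$ and $f_{2s}(h_n)$ are orthogonal, so
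\[
\rk\big(F_n-f_s(h_n)\big)\le\rho_n-\widehat{f_{2s}(h_n)} .
\]
By Dini's theorem, the right side tends to $0$ uniformly as $s\downarrow0$. Thus $F_n\B F_n$ has an increasing approximate unit $(e_{n,m})_{m\ge n}$ with $\rk(F_n-e_{n,m})<\eta_{m+1}/(m+1)$.

Set $e_{n,n-1}=0$ and $a_m=\sum_{n\le m}(e_{n,m}-e_{n,m-1})$. Then $\sum a_m=F$ strictly, and
\[
\rk a_m\le\rho_m+\tfrac{m-1}{m}\eta_m<\rk(c_m-\delta)_+ .
\]
Take $X$ from Lemma \ref{L:series} and put $P=XX^*$.
\end{proof}

The next lemma is Arveson's quasicentral decomposition \cite{Ar}, with room left for two projections. It is related to the bi-diagonal form of \cite[Section 4]{KNZ2}.

\begin{lemma}\label{L:bidiag}
Let $R\in\PP$, $T=T^*\in R\M R$ and $\eps>0$. There are selfadjoint $a_n\in R\B R$ with $\|a_n\|\le\|T\|$, positive if $T$ is, such that:
\begin{enumerate}
\item[(i)] $a_na_m=0$ for $|n-m|\ge2$;
\item[(ii)] $A_0=\sum_{n\text{ even}}a_n$ and $A_1=\sum_{n\text{ odd}}a_n$ converge strictly, and $\|T-A_0-A_1\|<\eps$;
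\item[(iii)] there are $E_0,E_1\in\PP$ with $E_j\le R$ and $E_jA_j=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k=RhR$. As $R\B R$ is not unital, the spectrum of $k$ accumulates at $0$. For every $t>0$, the convex hull of $\{f_s(k):s<t\}$ contains elements whose commutator with $T$ is arbitrarily small \cite[Section 1]{Ar}. So we can choose inductively $e_n=\varphi_n(k)$ and numbers $t_1>s_1>t_2>s_2>\cdots\to0$ with these properties:
\begin{itemize}
\item $0\le\varphi_n\le1$, $\varphi_n=0$ on $[0,s_n]$, and $\varphi_n=1$ on $[t_n,\infty)$;
\item each interval $(t_{n+1},s_n)$ meets the spectrum of $k$;
\item with $e_0=0$ and $g_n=(e_n-e_{n-1})^{1/2}$, we have $\sum\|[T,g_n]\|<\eps$.
\end{itemize}
Put $a_n=g_nTg_n$. Since $\sum g_n^2=R$ strictly and $T-\sum a_n=\sum[T,g_n]g_n$, we obtain (i) and (ii).

For $n\ge2$, let $w_n$ be a positive function of $k$ of norm one, supported in $(t_n,s_{n-1})$. Then $w_n\le g_n^2$, and $w_ng_m=0$ for $m\ne n$. To get $E_j$, apply Lemma \ref{L:embed} with $\delta=1/2$ to the $w_n$ with $n\not\equiv j\pmod 2$. Take a small positive constant for the first function $\rho$, and $0$ for the others.
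\end{proof}

Projections under $A_0$ and under $A_1$ need not be orthogonal. The point of the next proof is to keep a definite angle between them while losing only a fixed proportion of the rank.

\begin{proposition}\label{P:24}
Let $T\in\M_+\setminus\B$ and $\eps>0$. There is $P\in\PP$ with $P\precsim T$ and $[(T-\eps)_+]\le24[P]$.
\end{proposition}
\begin{proof}
It is enough to obtain $[(T-9\eps)_+]\le24[P]$ when $5\eps<\operatorname{dist}(T,\B)$. Take $a_n\ge0$ from Lemma \ref{L:bidiag}, with $R=1$ and $\|T-\sum a_n\|<\eps/2$. Put
\[
u_n=f_{4\eps}(a_n),\qquad\alpha_n=\widehat{u_n}.
\]
Each $\alpha_n$ is continuous, and $\rk(a_n-4\eps)_+\le\alpha_n\le\rk u_n$. Infinitely many $u_n$ are nonzero, for otherwise $\operatorname{dist}(T,\B)\le4\eps+\eps/2$. The terms $a_n,\alpha_n,c_n,\rho_n$ with $n\le0$ are taken to be $0$.

\emph{Step 1: elements $b_n\in\her(u_n)$.}
Let $n$ be even. If $u_n=0$, put $b_n=c_n=0$. Otherwise (F1) and (F3) give $y\in\her(u_n)_+$ with $\rk y=\alpha_n/2$. Choose $s>0$ with $\rk(y-s)_+>\alpha_n/3$, and put $b_n=(y-s)_+$ and $c_n=f_s(y)$. Then
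\begin{equation}\label{e:even}
c_nb_n=b_n,\qquad\rk c_n\le\alpha_n/2,\qquad\rk b_n>\alpha_n/3 .
\end{equation}

For $n$ odd, put
\[
k_n=c_{n-1}+c_{n+1},\quad v_n=u_n^{1/2}(1-8k_n)u_n^{1/2},\quad x_n=u_n^{1/2}(v_n)_+^{1/2},\quad b_n=x_nx_n^* .
\]
As $u_n\ge v_n$, we have $x_n^*x_n\ge(v_n)_+^2$. Also $u_n\le(v_n)_++8u_n^{1/2}k_nu_n^{1/2}$. Hence
\begin{equation}\label{e:odd}
\alpha_n\le\rk b_n+\tfrac12(\alpha_{n-1}+\alpha_{n+1})\qquad(n\text{ odd}).
\end{equation}

\emph{Step 2: the angle.}
Let $q_n$ be the range projection of $b_n$. Put $p_0=\sum_{n\text{ even}}q_n$ and $p_1=\sum_{n\text{ odd}}q_n$. For odd $n$ we have $x_n^*(1-8k_n)x_n\ge0$, and so $q_nk_nq_n\le q_n/8$.

Represent $\B^{**}$ faithfully and normally, and let $\xi=\sum_{n\text{ odd}}\xi_n$ with $q_n\xi_n=\xi_n$. For even $m$ we have $q_m\le c_m$, and $c_m\xi_n=0$ unless $|m-n|=1$. Therefore
\[
\|p_0\xi\|^2\le\sum_{m\text{ even}}\|c_m^{1/2}(\xi_{m-1}+\xi_{m+1})\|^2\le2\sum_{n\text{ odd}}\langle k_n\xi_n,\xi_n\rangle\le\tfrac14\|\xi\|^2 .
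\]
Thus $\|p_0p_1\|\le1/2$. Let $W$ be the row $(p_0,p_1)$ and let $G=W^*W$. Then $G\ge\frac12(p_0\oplus p_1)$. Since $a_n\ge2\eps q_n$, we have $T\ge2\eps WW^*-\eps/2$. It follows that
\begin{equation}\label{e:angle}
W^*TW\ge2\eps G^2-\tfrac\eps2G\ge\tfrac\eps2G\ge\tfrac\eps4(p_0\oplus p_1).
\end{equation}

\emph{Step 3: the projection.}
Choose $s_n>0$ and put $\rho_n=\widehat{f_{s_n}(b_n)}$. By \eqref{e:even}, \eqref{e:odd} and compactness, we can take $s_n$ so small that
\[
\alpha_n\le3\rho_n\quad(n\text{ even}),\qquad\alpha_n\le2\rho_n+\alpha_{n-1}+\alpha_{n+1}\quad(n\text{ odd}).
\]
Consequently
\begin{equation}\label{e:rho}
\alpha_n\le3(\rho_{n-1}+\rho_n+\rho_{n+1})\quad\text{for all }n,
\end{equation}
and infinitely many $\rho_n$ are nonzero.

Put $d_n=f_{s_n/2}(b_n)$. Then $\rho_n\le\rk(d_n-\frac12)_+$ and $d_n\le q_n\le a_n/(2\eps)$. So $D_0=\sum_{n\text{ even}}d_n$ and $D_1=\sum_{n\text{ odd}}d_n$ converge strictly. By \eqref{e:angle}, the row $Y=(D_0^{1/2},D_1^{1/2})$ satisfies $Y^*TY\ge\frac\eps4(D_0\oplus D_1)$. Hence $D_0\oplus D_1\precsim T$.

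In $D_0\oplus D_1$ the copies of the $d_n$ are pairwise orthogonal. Apply Lemma \ref{L:embed} to those with $\rho_n\ne0$, using the functions $\rho_n/2$. We obtain $P\in\PP$ with $P\precsim T$ and $\widehat P=\frac12\sum\rho_n$.

By Lemma \ref{L:proj}, $24[P]$ is the class of a projection $Q=\sum_{n\ge0}Q_n$ with $\widehat{Q_n}=4(\rho_{n-1}+\rho_n+\rho_{n+1})$. By \eqref{e:rho} and Lemma \ref{L:series}, $\sum(a_n-4\eps)_+\precsim Q$. This sum is at distance less than $9\eps$ from $T$, so $(T-9\eps)_+\precsim Q$.
\end{proof}

An exhaustion argument improves the constant.

\begin{theorem}\label{T:approx}
Let $T\in\M_+\setminus\B$, $\eps>0$ and $\beta>1$. There is $P\in\PP$ with $P\precsim T$ and $[(T-\eps)_+]\le\beta[P]$.
\end{theorem}
\begin{proof}
We prove this with $2\eps$ in place of $\eps$. Put $T_1=T$. Given $T_k\notin\B$, Proposition \ref{P:24} and (C2) give a projection of $\PP$ in $\her(T_k)$. Split it as $P_k+P_k'$ with $P_k\sim P_k'$, so that $[(T_k-\eps)_+]\le48[P_k]$. Put $T_{k+1}=(1-P_k)T_k(1-P_k)$. Since $P_k'\in\her(T_k)$, the element $P_k'T_{k+1}P_k'=P_k'T_kP_k'$ is invertible in $P_k'\M P_k'$. Hence $T_{k+1}\notin\B$, and the construction continues.

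The $P_k$ are orthogonal and belong to $\her(T)$. Fix $n$ and put $P=P_1+\dots+P_n$. Then $P\precsim T$, and $T_{n+1}=(1-P)T_k(1-P)$ for each $k\le n$. By (C1), $(T_{n+1}-\eps)_+\precsim(T_k-\eps)_+$. Summing over $k$ gives
\[
n[(T_{n+1}-\eps)_+]\le48[P].
\]

Let $F\in\PP$ have class $\frac1n[P]$, and apply Proposition \ref{P:24} to $(T_{n+1}-\eps)_+\oplus F$. We get $Q\in\PP$ with $n[Q]\le49[P]$ and $[(T_{n+1}-2\eps)_+]\le24[Q]$. Since $T=T^{1/2}PT^{1/2}+T^{1/2}(1-P)T^{1/2}$, (C1) gives
\[
[(T-2\eps)_+]\le[P]+[(T_{n+1}-2\eps)_+]\le\Big(1+\frac{24\cdot49}{n}\Big)[P].
\]
It remains to take $n$ large.
\end{proof}

\begin{theorem}\label{T:comp}
Let $S\in\M_+$ and $T\in\M_+\setminus\B$.
\begin{enumerate}
\item[(i)] If $S\precsim T$, then for every $\eps>0$ there is $\delta>0$ with $\widehat{f_\eps(S)}\sqsubseteq\widehat{f_\delta(T)}$.
\item[(ii)] If for every $\eps>0$ there are $\delta>0$ and $0<\gamma<1$ with $\widehat{f_\eps(S)}\sqsubseteq\gamma\widehat{f_\delta(T)}$, then $S\precsim T$.
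\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from (C2) and \eqref{e:unit}.

For (ii), suppose first that $S\in\B$. Then $\rk(S-\eps)_+$ is finite and at most $\gamma\rk T$. By (F3), $(S-\eps)_+\precsim T$ for every $\eps$.

Now let $S\notin\B$, and take $\eps$ so small that $(S-\eps)_+\notin\B$. Let $\delta,\gamma$ be as in the hypothesis and put $\beta=\gamma^{-1/2}$. Theorem \ref{T:approx} gives $P,Q\in\PP$ with
\[
P\precsim(S-\eps)_+,\quad[(S-2\eps)_+]\le\beta[P],\quad Q\precsim T,\quad[(T-\delta/4)_+]\le\beta[Q].
\]
By (C2) and \eqref{e:unit},
\[
\widehat P\sqsubseteq\widehat{f_\eps(S)}\sqsubseteq\gamma\widehat{f_\delta(T)}\sqsubseteq\gamma\beta\widehat Q .
\]
Lemma \ref{L:proj} yields $\beta[P]\le[Q]$. So $(S-2\eps)_+\precsim T$ for all small $\eps$.
\end{proof}

If $\Delta$ is a finite-dimensional simplex, then $f\sqsubseteq g$ as soon as $f<g$ at the vertices where $g$ is finite. So for projections, part (ii) contains \cite[Theorem 3.2]{KNZ1}.

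\begin{corollary}\label{C:pure}
$\M$ is pure, that is, $\Cu(\M)$ is almost unperforated and almost divisible.
\end{corollary}
\begin{proof}
Every element of $\Cu(\M)$ is an increasing supremum of classes from $\M_+$, so it suffices to consider such classes. Both properties hold in the ideal $\Cu(\B)$. Let $T\in\M_+\setminus\B$. If $(k+1)[S]\le k[T]$, then Theorem \ref{T:comp}(i) gives the hypothesis of (ii) with $\gamma=k/(k+1)$, and so $S\precsim T$. For divisibility, apply Theorem \ref{T:approx} with $\beta=(k+1)/k$. The class $y=\frac1k[P]$ satisfies $ky\le[T]$ and $[(T-\eps)_+]\le(k+1)y$.
\end{proof}

\section{Linear combinations of projections in $\M(\A\otimes\K)$}\label{S:4}

The following lemma takes the place of Brown's interpolation theorem \cite{Br}, which requires real rank zero.

\begin{lemma}\label{L:interp}
Let $D$ be a strictly convergent sum of pairwise orthogonal elements of $\B_+$. Let $E\in\PP$ satisfy $ED=0$, and let $0<s<t$. Then there is a projection $P\in\M$ with
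\[
\chi_{(t,\infty)}(D)\le P\le\chi_{(s,\infty)}(D)+E .
\]
\end{lemma}
\begin{proof}
Write $E=\sum_1^\infty E_n$ with $E_n\in\PP$. Suppose first that $D\in\B$. Fix $s<t'<t$, and a continuous $g:[0,\infty)\to[0,1]$ that is $0$ on $[0,s]$ and $1$ on $[t',\infty)$. Choose a constant $0<\eta<\widehat{E_1}$. Apply Lemma \ref{L:embed} with $\delta=s$ and
\[
c_1=D+(s+1)E_1,\quad\rho_1=\widehat{g(D)}+\eta,\qquad c_n=(s+1)E_n,\quad\rho_n=0\quad(n\ge2).
\]
We get $F\in\PP$ with $F\le e:=\chi_{(s,\infty)}(D)+E$ and $\rk(D-t')_+<\widehat F$.

The hereditary subalgebra $\mathcal C=\B\cap e\B^{**}e$ contains $(D-t')_+$ and $FhF$. By (F3) and (F4), there is a unitary $u\in\mathcal C+\mathbb C1$ with $u(D-t)_+u^*\in F\B F$. Since $u$ commutes with $e$, we can take $P=u^*Fu$.

In general, let $D=\sum d_n$ and apply the first case to each pair $d_n,E_n$. The resulting projections $P_n$ are orthogonal, and $P_n\le d_n/s+E_n$. So $P=\sum P_n$ converges strictly and has the required properties.
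\end{proof}

For a projection $R\in\M$, let $\DD_m(R)$ be the set of all sums $\sum_1^m(P_i-Q_i)$ with projections $P_i,Q_i\in R\M R$. Let $R_k$ be orthogonal projections with a strictly convergent sum. Adding the projections term by term, we see that
\begin{equation}\label{e:sum}
X_k\in\DD_m(R_k)\text{ for all }k\quad\Longrightarrow\quad\sum X_k\in\DD_m\Big(\sum R_k\Big).
\end{equation}

\begin{lemma}\label{L:dense}
Let $R\in\PP$, let $X\in R\M R$ be a selfadjoint contraction, and let $n\in\mathbb N$. Then $\operatorname{dist}\big(X,\frac1n\DD_{2n}(R)\big)\le2/n$. Moreover, the PCPs of $R\M R$ are dense in $(R\M R)_+$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{L:bidiag} to $X$, and let $(D,E)$ be either of the pairs $(A_j,E_j)$. Write $E=\sum_1^n(E_i^++E_i^-)$ with $E_i^\pm\in\PP$. Lemma \ref{L:interp} gives projections $P_i^\pm\le R$ with
\[
\chi_{(\frac in,\infty)}(D_\pm)\le P_i^\pm\le\chi_{(\frac{2i-1}{2n},\infty)}(D_\pm)+E_i^\pm\qquad(1\le i\le n).
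\]
Put $e_\pm=\chi_{(0,\infty)}(D_\pm)+\sum_iE_i^\pm$. Summing over $i$ gives
\[
-\frac1ne_\pm\le\frac1n\sum_iP_i^\pm-D_\pm\le\frac1ne_\pm .
\]
As $e_+e_-=0$, we get $\|D-\frac1n\sum_i(P_i^+-P_i^-)\|\le1/n$. Adding the estimates for $A_0$ and $A_1$ proves the first claim. If $X\ge0$, the $P_i^-$ can be omitted, and this proves the second.
\end{proof}

The next lemma rests on the classical description of differences of projections \cite{Da}.

\begin{lemma}\label{L:halve}
Let $R=R'+R''$ with $R'\sim R''$, and identify $R\M R$ with $M_2(R'\M R')$.
\begin{enumerate}
\item[(i)] If $a\in R'\M R'$ is a selfadjoint contraction, then $a\oplus(-a)\in\DD_1(R)$.
\item[(ii)] If $Y=Y^*\in R\M R$ and $\|Y\|\le1/2$, then $Y-Y'\in\DD_2(R)$ for some selfadjoint contraction $Y'\in R'\M R'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a selfadjoint contraction $y\in R\M R$ anticommutes with a selfadjoint unitary $J$ of $R\M R$. Then $S_\pm=J(R-y^2)^{1/2}\pm y$ are selfadjoint unitaries, and
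\[
y=\tfrac12(R+S_+)-\tfrac12(R+S_-)\in\DD_1(R).
\]
This applies to $a\oplus(-a)$, with $J$ the flip. It also applies to off-diagonal matrices, with $J=R'-R''$. For (ii), write
\[
Y=\begin{pmatrix}a&b\\b^*&c\end{pmatrix}=\begin{pmatrix}a+c&0\\0&0\end{pmatrix}+\begin{pmatrix}-c&0\\0&c\end{pmatrix}+\begin{pmatrix}0&b\\b^*&0\end{pmatrix}.\qedhere
\]
\end{proof}

We remove the error in Lemma \ref{L:dense} by moving it along a sequence of orthogonal corners, as Fack did for commutators \cite{Fa}. Since strict convergence suffices here, the errors need not tend to zero in norm.

\begin{theorem}\label{T:span}
Let $R\in\PP$, and let $X=X^*\in R\M R$ with $\|X\|\le1/2$. There are projections $P_i,Q_i\in R\M R$ such that
\[
X=\frac15\sum_{i=1}^{10}(P_i-Q_i)+\sum_{i=11}^{16}(P_i-Q_i).
\]
Hence every element of $R\M R$ is a linear combination of $64$ projections of $R\M R$.
\end{theorem}
\begin{proof}
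Write $R=\sum_1^\infty R_k$ with $R_k\in\PP$ and $\widehat{R_k}=2^{-k}\widehat R$. By Lemma \ref{L:proj}, $R_1\sim R-R_1$, and each $R_k$ is the sum of two projections equivalent to $R_{k+1}$. Lemma \ref{L:halve}(ii) gives a selfadjoint contraction $X_1\in R_1\M R_1$ with $X-X_1\in\DD_2(R)$.

Let a selfadjoint contraction $X_k\in R_k\M R_k$ be given. By Lemma \ref{L:dense} there is $U_k\in\frac15\DD_{10}(R_k)$ with $\|X_k-U_k\|\le1/2$. By Lemma \ref{L:halve}(ii), $X_k-U_k=V_k+Y_k$. Here $V_k\in\DD_2(R_k)$, and $Y_k$ is a selfadjoint contraction supported by a subprojection of $R_k$ equivalent to $R_{k+1}$. Let $X_{k+1}$ be the corresponding copy of $Y_k$ in $R_{k+1}\M R_{k+1}$. By Lemma \ref{L:halve}(i),
\[
W_k:=Y_k-X_{k+1}\in\DD_1(R_k+R_{k+1}).
\]

Thus $X_k-X_{k+1}=U_k+V_k+W_k$. Since $X_k\to0$ strictly,
\[
X_1=\sum U_k+\sum V_k+\sum_{k\text{ odd}}W_k+\sum_{k\text{ even}}W_k .
\]
By \eqref{e:sum}, $X_1\in\frac15\DD_{10}(R)+\DD_4(R)$. Therefore $X\in\frac15\DD_{10}(R)+\DD_6(R)$.
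\end{proof}

\section{Positive combinations of projections in $\M(\A\otimes\K)$}\label{S:5}

Invertible elements are now handled by the argument of Fong and Murphy \cite{FM}; see also \cite[Proposition 2.7]{KNZpi}.

\begin{corollary}\label{C:inv}
If $R\in\PP$, then every positive invertible element of $R\M R$ is a PCP.
\end{corollary}
\begin{proof}
In Theorem \ref{T:span}, replace each $-Q_i$ by $R-Q_i$. This shows that $8R+X$ is a PCP whenever $X=X^*\in R\M R$ and $\|X\|\le1/2$. After scaling, a positive invertible $T$ satisfies $T\ge8R$. By Lemma \ref{L:dense}, $T-8R$ is the sum of a PCP and such an $X$.
\end{proof}

The next lemma replaces the $2\times2$ lemma of \cite[Lemma 6.2]{KNZ1}. It needs no orthogonality and no bound on the norm.

\begin{lemma}\label{L:three}
Let $P\in\PP$, $x\in P\M$ and $\eta>0$. Then $x^*x+2\eta P$ is a PCP.
\end{lemma}
\begin{proof}
Suppose that $y\in P\M$ and that $yy^*$ is invertible in $P\M P$. Then $v=(yy^*)^{-1/2}y$ satisfies $vv^*=P$, and $y^*y=v^*(yy^*)v$ is a PCP by Corollary \ref{C:inv}. We write $x^*x+2\eta P$ as a sum of three such elements.

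Put $a=xP$, $b=x(1-P)$ and $k=a^*a+\eta P$. Inverses are taken in $P\M P$. We have $ak^{-1}a^*\le P$. Define
\[
y_0=k^{1/2}+k^{-1/2}a^*b,\qquad z=(P-ak^{-1}a^*)^{1/2}b,\qquad y_\pm=\frac{\eta^{1/2}P\pm z}{\sqrt2}.
\]
Since $bP=zP=0$, we have $y_0y_0^*\ge k$ and $y_\pm y_\pm^*\ge\eta P/2$. Expanding the products gives
\[
y_0^*y_0+z^*z=x^*x+\eta P,\qquad y_+^*y_++y_-^*y_-=\eta P+z^*z .
\]
Hence $x^*x+2\eta P=y_0^*y_0+y_+^*y_++y_-^*y_-$.
\end{proof}

We also need an intertwining argument of a familiar kind; compare \cite{CEI}.

\begin{lemma}\label{L:exact}
Let $a\in\M_+$, and let $P\in\M$ be a projection with $[a]\le N[P]$. Then $a=\sum_1^{2N}x_i^*x_i$ for some $x_i\in P\M$.
\end{lemma}
\begin{proof}
Passing to $N\times N$ matrices, we may assume that $N=1$. By (C2), there are $v_n\in P\M$ with $v_n^*v_n=f_{1/n}(a)$. Put $g_n=(a-1/n)_+^{1/2}$. Let $U_n\in M_2(P\M P)$ be a unitary dilation of the contraction $v_nv_{n+1}^*$, that is, a unitary with this upper left entry. Then
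\[
U_n\binom{v_{n+1}g_n}{0}=\binom{v_ng_n}{0}.
\]
Indeed, the first entry is $v_ng_n$. The second vanishes because $|v_ng_n|=g_n=|v_{n+1}g_n|$.

The contractions $w_n=U_1\cdots U_{n-1}\binom{v_n}{0}$ therefore satisfy $w_mg_n=w_ng_n$ for $m\ge n$. Hence $\|w_mg_m-w_ng_n\|\le\|g_m-g_n\|$. So $w_ng_n$ converges in norm to a column $\binom{x_1}{x_2}$, and $x_1^*x_1+x_2^*x_2=a$.
\end{proof}

\begin{theorem}\label{T:PCP}
Let $\A$ be a separable simple non-elementary C*-algebra with stable rank one and strict comparison. For $T\in\M_+\setminus\B$, the following are equivalent.
\begin{enumerate}
\item[(i)] $T$ is a PCP.
\item[(ii)] There are $N\in\mathbb N$ and $\delta>0$ with $[T]\le N[(T-\delta)_+]$ in $\Cu(\M)$.
\item[(iii)] There are $N\in\mathbb N$ and $\delta>0$ such that $\widehat{f_\eps(T)}\sqsubseteq N\widehat{f_\delta(T)}$ for all $\eps>0$.
\item[(iv)] $T$ lies in the closed ideal generated by $(T-\delta)_+$ for some $\delta>0$. Moreover, $d_\sigma(T)<\infty$ for every lower semicontinuous $2$-quasitrace $\sigma$ of $\M$ such that $d_\sigma((T-\eps)_+)<\infty$ for all $\eps>0$.
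\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Let $T=\sum_1^N\lambda_jP_j$ and $0<\delta<\min\lambda_j$. By (C1), $P_j\precsim(T-\delta)_+$ for each $j$. Also $[T]\le\sum[P_j]$.

(ii)$\Rightarrow$(i). By Theorem \ref{T:approx} there is $P\in\PP$ with $P\precsim T$ and $[(T-\delta)_+]\le2[P]$. By (C2), we may assume that $\eta P\le T$ for some $\eta>0$. Then $[T-\eta P]\le[T]\le2N[P]$. Lemma \ref{L:exact} gives $x_i\in P\M$ with
\[
T=\sum_{i=1}^{4N}\Big(x_i^*x_i+\frac{\eta}{4N}P\Big).
\]
Each summand is a PCP by Lemma \ref{L:three}.

(ii)$\Rightarrow$(iii). Use (C2), and then \eqref{e:unit} with $Y=1_N\otimes f_\delta(T)$.

(iii)$\Rightarrow$(ii). Choose $0<\eta\le\delta/4$ with $T'=(T-\eta)_+\notin\B$. Then $f_\eta(T')$ acts as a unit on $f_\delta(T)$. So for every $\eps>0$,
\[
\widehat{f_\eps(T)}\sqsubseteq N\widehat{f_\eta(T')}=\tfrac N{N+1}\,\widehat{f_\eta(1_{N+1}\otimes T')} .
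\]
Theorem \ref{T:comp} gives $[T]\le(N+1)[T']$.

(ii)$\Rightarrow$(iv) is immediate.

(iv)$\Rightarrow$(ii). The maps $d_\sigma$ are exactly the functionals on $\Cu(\M)$. By Corollary \ref{C:pure}, $u\le v$ holds in $\Cu(\M)$ whenever $\lambda(u)\le\frac12\lambda(v)$ for all functionals $\lambda$. For both facts see \cite[Propositions 4.2 and 6.2]{ERS}.

Let $x=[(T-\delta)_+]$, with $\delta$ as in (iv), and suppose that (ii) fails. Then there are functionals $\lambda_n$ with $\lambda_n([T])>4^n\lambda_n(x)$. In particular, $\lambda_n(x)<\infty$. Also $\lambda_n(x)>0$, because $[T]\le\infty x$. Normalize so that $\lambda_n(x)=1$, and put $\lambda=\sum2^{-n}\lambda_n$. Then $\lambda(x)=1$ and $\lambda([T])=\infty$. Each $[(T-\eps)_+]$ is dominated by a finite multiple of $x$, so $\lambda$ is finite on it. This contradicts (iv).
\end{proof}

\begin{corollary}\label{C:sharp}
Assume that the elements of $\Delta$ are traces. Then \eqref{e:KNZ} characterizes the PCPs in $\M_+\setminus\B$ if and only if $\Delta$ has finitely many extreme points. If it has infinitely many, some $T\in\M_+\setminus\B$ with $\sup_\tau\bar\tau(R_T)<\infty$ is not a PCP.
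\end{corollary}
\begin{proof}
Recall that $\Delta$ is a Choquet simplex, and that $T\in I_\tau$ if and only if $\rk(T-\delta)_+$ is finite at $\tau$ for all $\delta>0$ \cite[Section 2]{KNZ2}. So Theorem \ref{T:PCP}(ii) always implies \eqref{e:KNZ}.

Suppose that $\Delta$ has finitely many vertices and that \eqref{e:KNZ} holds. Choose $\delta$ so that $\widehat{f_\delta(T)}$ is nonzero, and is infinite at each vertex where $\rk T$ is infinite. Choose $N$ so that $\rk T<N\widehat{f_\delta(T)}$ at the other vertices. Then Theorem \ref{T:PCP}(iii) holds.

Now let $\omega_1,\omega_2,\dots$ be distinct extreme points. We first find continuous affine functions $g_i\ge0$ with $\sum g_i$ bounded, points $\tau_i\in\Delta$, and $c>0$ with $g_i(\tau_i)\ge c$. Let $m_i(\tau)$ be the mass at $\omega_i$ of the boundary measure representing $\tau$. The $m_i$ are affine and upper semicontinuous (see \cite[Section 3]{KNZ3}), and $\sum m_i\le1$. If all are continuous, take $g_i=m_i$. Otherwise some $2-m_j\in L$ is discontinuous. It is the sum of a series of positive continuous affine functions that does not converge uniformly, and suitable disjoint blocks of this series serve as the $g_i$.

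Since $g_i\to0$ pointwise, we may pass to a subsequence so that $\tau_i\to\tau$ and
\[
|g_j(\tau_i)-g_j(\tau)|\le4^{-\max(i,j)}\qquad(i\ne j).
\]
Partition $\mathbb N$ into infinite sets $I_1,I_2,\dots$, and put $F_n=2^{-n}(1+\sum_{j\in I_n}g_j)\in L$. As $i\to\infty$ in $I_n$,
\begin{equation}\label{e:jump}
F_k(\tau_i)\to F_k(\tau)\quad(k\ne n),\qquad\liminf F_n(\tau_i)\ge F_n(\tau)+2^{-n}c .
\end{equation}

Take orthogonal $P_n\in\PP$ with $\widehat{P_n}=F_n$, and put $T=\sum2^{-n}P_n$. Then $\rk T=\sum F_n$ is bounded. If $T$ were a PCP, we would have $[P_{m+1}]\le N[P_1+\dots+P_m]$ for some $m$ and $N$. Then $N(F_1+\dots+F_m)-F_{m+1}$ would be lower semicontinuous by Lemma \ref{L:proj}. This contradicts \eqref{e:jump} for $n=m+1$.
\end{proof}

\section{Positive combinations of projections in $\A\otimes\K$}\label{S:6}

For $T\in\B$, condition \eqref{e:main} is not sufficient. A nonscalar positive invertible element of the Jiang--Su algebra is a counterexample. In this section we assume in addition that $\A$ is unital with real rank zero, and that the elements of $\Delta$ are traces. The simplex $\Delta$ remains arbitrary. Put
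\[
V=\operatorname{span}_{\mathbb R}\{\widehat p: p\in\B\text{ a projection}\}.
\]
We use three known results. Here $r$ is a nonzero projection of $\B$.
\begin{itemize}
\item[(R1)] A projection $q\in\B$ with $[q]\le l[r]$ is equivalent to a direct sum of $l$ subprojections of $r$ \cite{Zh}.
\item[(R2)] For $T\in\B_+$ and $\eta>0$, some projection of $\B$ lies between $\chi_{[2\eta,\infty)}(T)$ and $\chi_{(\eta,\infty)}(T)$ \cite{Br}.
\item[(R3)] There is a constant $C$ such that every selfadjoint $y\in r\B r$ with $\widehat y=0$ is a finite sum $\sum\nu_js_j$, with projections $s_j\le r$, real $\nu_j$, and $\sum|\nu_j|\le C\|y\|$.
\end{itemize}
The last one combines the commutator theorem \cite[Theorem 3.4 and Remark 3.5]{KNZ0}, which allows any tracial simplex, with Marcoux's decomposition of commutators into projections \cite[Theorem 3.8]{Ma1}, \cite[5.1]{Ma2}.

\begin{lemma}\label{L:cornerB}
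If $a$ is positive and invertible in $r\B r$ and $\widehat a\in V$, then $a$ is a PCP.
\end{lemma}
\begin{proof}
Put $c=1/(3+11C)$, and choose $\eta>0$ with $a\ge\eta r$. By real rank zero, $a=a'+\eta(r+y)$, where $a'\in r\B r$ is positive with finite spectrum and $\|y\|\le c$. It suffices to show that $r+y$ is a PCP. Since $\widehat y\in V$, (R1) allows us to write $\widehat y=\sum_1^n\lambda_j\widehat{q_j}$ with $n\ge1$ and projections $q_j\le r$.

Choose an integer $m>n/c$, and put $l=\lceil2cm\rceil\le3cm$. Write $\lambda_j=k_j/m+\mu_j$ with $k_j\in\mathbb Z$ and $0\le\mu_j<1/m$. The class $g=l[r]+\sum k_j[q_j]\in K_0(\B)$ satisfies
\[
0<\widehat g=l\widehat r+m\widehat y-\sum m\mu_j\widehat{q_j}<2l\widehat r .
\]
By strict comparison and (R1), $g=\sum_1^{2l}[r_i]$ with projections $r_i\le r$. The PCP
\[
K=\frac1m\sum r_i+\sum\mu_jq_j
\]
satisfies $\|K\|\le7c$ and $\widehat K=\widehat y+\frac lm\widehat r$. So $y'=y+\frac lmr-K$ satisfies $\widehat{y'}=0$ and $\|y'\|\le11c$.

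Apply (R3) to $y'$. For $\nu_j<0$ we have $\nu_js_j+|\nu_j|r=|\nu_j|(r-s_j)$. Hence $y'+tr$ is a PCP for every $t\ge11Cc$. Since $1-l/m\ge1-3c=11Cc$, the element $r+y=K+y'+(1-l/m)r$ is a PCP.
\end{proof}

\begin{theorem}\label{T:inB}
Under the assumptions of this section, $T\in\B_+$ is a PCP if and only if $\bar\tau(R_T)<\infty$ for all $\tau\in\Delta$ and $\widehat T\in V$.
\end{theorem}
\begin{proof}
The projections in a PCP decomposition of $T$ belong to $\B$, so both conditions are necessary.

Conversely, let $T\ne0$ satisfy them. The function $\rk T$ is bounded, since otherwise it would be infinite at some countable convex combination of traces. Choose $0<\delta<\|T\|$ and a nonzero projection $p\in\her((T-\delta)_+)$. By (F3), $[T]\le N[p]$ for some $N$.

Put $\eta=\delta/(4N+2)$, and let $r$ be the projection given by (R2). Then $p\le r$. The element $\min(T,2\eta)-\eta r$ is positive, and its product with $p$ is $\eta p$. Hence
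\[
b=\min(T,2\eta)-\eta r-\eta p
\]
satisfies $0\le b\le T$, $\|b\|\le2\eta$ and $bp=0$. By Lemma \ref{L:exact}, $b=2\eta\sum_1^{2N}z_i^*z_i$ with $z_i\in p\B$. Necessarily $\|z_i\|\le1$ and $z_ip=0$.

As in the $2\times2$ argument of \cite{KNZpi}, the elements $v_\pm=(p-z_iz_i^*)^{1/2}\pm z_i$ satisfy $v_\pm v_\pm^*=p$. So
\[
K_i:=z_i^*z_i+p-z_iz_i^*=\tfrac12(v_+^*v_++v_-^*v_-)
\]
is a PCP. We have $T=2\eta\sum K_i+a$, where
\[
a=(T-2\eta)_++\eta r+\eta p-2\eta\sum_1^{2N}(p-z_iz_i^*)\in r\B r .
\]
Since $(T-2\eta)_+\ge(\delta-2\eta)p=4N\eta p$, we have $a\ge\eta r$. Also $\widehat a=\widehat T-2\eta\sum\widehat{K_i}\in V$. By Lemma \ref{L:cornerB}, $a$ is a PCP, and hence so is $T$.
\end{proof}

\end{document}
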